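\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\pa{\partial}
\def\om{\omega}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\fin{f_{\rm in}}
\def\Proof{\noindent{\it Proof}. }
\def\Done{\hfill$\diamond$\medskip}
\newcommand{\R}{\mathbb R}

\begin{document}

\centerline{\Large\bf The Vlasov--Poisson problem in non-convex polygons:}
\medskip
\centerline{\Large\bf global well-posedness and singular complement methods}
\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Vlasov--Poisson system for one species in an arbitrary polygon with a grounded, absorbing wall, through which particles may be injected. At a reentrant corner the electric field is unbounded. We prove that the problem nevertheless has a unique global solution, for all bounded data with bounded velocities and no injection near the corners. Uniqueness follows from an almost Lipschitz stability estimate with respect to errors in the Poisson solver. Two numerical results are deduced. With the Singular Complement Method, the field of the coupled problem converges at the order $h^{1-o(1)}$ on an initial time interval, without mesh refinement. The corresponding fully discrete particle-in-cell method converges on every bounded time interval.
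\end{abstract}

\section{Introduction}

The {\em Singular Complement Method} (SCM) \cite{ACS} enlarges a continuous finite element space by the singular functions of the reentrant corners. One of its main applications is the simulation of charged particles \cite{ACG}, for which continuous approximations are valued \cite{ADHRS}. Ciarlet, Jung, Kaddouri, Labrunie and Zou \cite{CJKLZ} proved that it restores the order $O(h)$ for the Poisson problem in a prism, with a given right-hand side. In a particle code, however, the right-hand side is the density of particles moved by the field itself. One question therefore precedes any error analysis: does the coupled problem determine its solution when the wall has a reentrant corner?

We answer it for the electrostatic model in a polygon $\om$, the section of an infinite prism:\\
{\em Find $f(t,x,v)\ge0$ and $\phi(t,\cdot)\in H^1_0(\om)$ such that}
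\begin{equation}\label{VP}
\pa_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla\phi,\qquad-\Delta\phi=\rho=\int_{\R^2}f\,dv,
\end{equation}
{\em with $f=f_0$ at $t=0$, and $f=g$ for incoming velocities on $\pa\om$.}

Weak solutions in bounded domains are classically obtained by compactness \cite{BA,Mis}, which gives no uniqueness. Well-posedness is known in a half-space and in smooth convex domains, for various boundary conditions \cite{Guo,Hw,HV,CI,Wu}. In the whole space, bounded densities give uniqueness \cite{Lo} because the field is log-Lipschitz. In polygons, the singularities of {\em stationary} solutions were studied in \cite{KLP}. The classical convergence theory of particle methods \cite{CR,VA} concerns smooth solutions without walls. We know of no earlier uniqueness theorem for (\ref{VP}), nor of a convergence theorem for a particle method, in the presence of a reentrant corner.

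A corner of angle $\pi/\alpha>\pi$ creates two difficulties. First, $|E|\sim r^{\alpha-1}$ and $|\nabla E|\sim r^{\alpha-2}$ at distance $r$, so a trajectory passing at distance $b$ can amplify errors by $b^{\alpha-1}$. Second, the corner casts a shadow: of two neighbouring particles, one may be absorbed while the other flies on. We show that a particle makes at most one close pass in a short time, and that the trajectories which pass the corner cannot focus. The latter fact comes from the Schwarz--Pick lemma for the singular part of the field. For the regular part, it comes from a cancellation along paths, in the spirit of Glassey and Strauss \cite{GS}. We also borrow the use of the particle energy in a singular field from \cite{CM}, and the treatment of a log-Lipschitz force through the second-order form of Newton's law from \cite{Mi,Ia}.

The paper proceeds as follows. Section 2 defines the solutions and splits the field into regular and singular parts. Section 3 describes the trajectories near a reentrant corner. Section 4 gives the stability estimate (Theorem~\ref{stab}), and Section 5 the main result, global existence and uniqueness (Theorem~\ref{main}). Section 6 treats the SCM (Theorem~\ref{rate}) and the particle-in-cell method (Theorem~\ref{pic}).

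We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for a two-sided bound. The constants may depend on $\om$, the data, the final time and the solution, but not on regularization or discretization parameters. The norm of $L^p(\om)$ is $\|\cdot\|_p$. We fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty[$.

\section{Vlasov--Poisson problem in a polygon}

Let $\om$ be a bounded Lipschitz polygon. By scaling, its diameter is less than $1/2$. Set $d(x)={\rm dist}(x,\pa\om)$. A corner of angle $\pi/\alpha$ is {\em reentrant} if $1/2<\alpha<1$, and {\em convex} if $\alpha>1$. Near a corner, taken as the origin, we use polar coordinates whose axis is the inner unit bisector $e$. Then $\om$ is given by $|\theta|<\Theta=\pi/(2\alpha)$, and the singular function satisfies
\begin{equation}\label{S}
S=r^\alpha\cos\alpha\theta,\qquad \pa_eS=\alpha r^{\alpha-1}\cos((1-\alpha)\theta)\approx r^{\alpha-1}.
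\end{equation}
We denote by $\phi[\rho]\in H^1_0(\om)$ the solution to $-\Delta\phi=\rho$, and set $E[\rho]=-\nabla\phi[\rho]$.

\subsection{Weak solutions}

Fix any $T_0>0$. Let $\Gamma_-$ be the set of $(t,x,v)$ with $0\le t<T_0$, $x$ on an open side and $v\cdot n<0$, where $n$ is the outer normal. Let $\Gamma_+$ be the rest of $[0,T_0[\times\pa\om\times\R^2$. We endow $Z=(\{0\}\times\om\times\R^2)\cup\Gamma_-$ with the measure $dz$ equal to $dx\,dv$ on the first part and to $|v\cdot n|\,dt\,dx\,dv$ on the second. The data form a function $\fin=(f_0,g)$ on $Z$. We assume that
\begin{equation}\label{data}
0\le\fin\in L^\infty,\qquad\fin=0\mbox{ for }|v|>P_0,\qquad g=0\mbox{ near the corners}.
\end{equation}
Given $E\in L^\infty(0,T_0;L^4(\om)^2)$, a {\em solution of the Vlasov equation with field $E$} is a bounded $f\ge0$, vanishing for large $|v|$, such that for some measure $\mu\ge0$ on $\Gamma_+$
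\begin{equation}\label{weak}
\int f\,(\pa_t+v\cdot\nabla_x+E\cdot\nabla_v)\Psi\,dt\,dx\,dv+\int_Z\fin\Psi\,dz=\int\Psi\,d\mu
\end{equation}
for all $\Psi\in C_c^\infty([0,T_0[\times\R^4)$. This is the usual Green formula, $\mu$ being the absorbed flux. If $E=E[\rho]$, we call $f$ a {\em solution to} (\ref{VP}). By mollification, Lipschitz test functions are allowed. Such an $f$ is weakly continuous in time, and it is a solution from any time $t_*$ on, with initial value $f(t_*)$.

\subsection{Regular-singular splitting of the field}

\begin{lemma}\label{split}
Let $0\le\rho\lesssim1$ and $\phi=\phi[\rho]$. Near each corner, $\phi=cS+\psi$, with $0\le c\lesssim1$, and $c=0$ if $\alpha\ge2$. For small $r$ and all $p\ge2$,
\[
|\psi|+r|\nabla\psi|\lesssim r^2\nu(r),\qquad\|\nabla^2\psi\|_{L^p(r<|x|<2r)}\lesssim(p+\nu(r))\,r^{2/p},
\]
where $\nu=r^{2\alpha-2}$ if $\alpha<1$, and $\nu=|\log r|$ if $\alpha>1$. Away from the corners, $|\nabla\phi|\lesssim1$ and $\|\nabla^2\phi\|_{L^p}\lesssim p$. If $\int_{\om_0}\rho\gtrsim1$ for a fixed compact $\om_0\subset\om$, then $c\approx1$ whenever $\alpha<2$.
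\end{lemma}

\Proof In complex notation, the Green function of the sector is
\[
\frac1{2\pi}\log\Big|\frac{x^\alpha+\bar y^\alpha}{x^\alpha-y^\alpha}\Big|.
\]
Its integral over $|y|<2|x|$ is $O(|x|^2)$. For $|y|\ge2|x|$ it equals $\pi^{-1}S(x)\,{\rm Re}\,y^{-\alpha}+O(|x/y|^{2\alpha})$. Integrate it against $\rho$ over a fixed neighbourhood of the corner. Since $|y|^{-\alpha}$ is integrable exactly when $\alpha<2$, the result is a multiple of $S$ plus $O(r^2\nu)$. It differs from $\phi$ by a bounded harmonic function vanishing on both sides, which is a multiple of $S$ plus $O(r^{2\alpha})$. For $\alpha\ge2$, $S$ itself is $O(r^2\nu)$. This bounds $\psi$.

The derivative bounds follow from interior estimates on discs of radius $\approx r$, after odd reflection across a side; the Calder\'on--Zygmund constant is $O(p)$. Last, Harnack's inequality and Hopf's lemma in the variable $x^\alpha$ show that the Green function of $\om$ is $\gtrsim S(x)$ for $y\in\om_0$ and small $|x|$. Thus $\phi\gtrsim S$, and $r^2\nu=o(r^\alpha)$ gives $c\gtrsim1$. \Done

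In particular $|E[\rho]|\lesssim d^{-1/2}$ and $\|E[\rho]\|_4\lesssim1$. We also use the theorem of Jerison and Kenig \cite{JK}: in a plane Lipschitz domain, $\Delta:W^{1,p}_0\to W^{-1,p}$ is an isomorphism for $4/3\le p\le4$. Splitting the integral in $|u|\lesssim|x|^{-1}*|\nabla u|$ at an optimal radius gives $\|u\|_\infty^2\lesssim\|\nabla u\|_4\|\nabla u\|_{4/3}$. Hence
\begin{equation}\label{divj}
\|\phi[{\rm div}\,j]\|_\infty+\|\nabla\phi[{\rm div}\,j]\|_2\lesssim(\|j\|_1\|j\|_\infty)^{1/2},
\end{equation}
with a constant depending only on $\om$.

\subsection{The regularized field}

Until the end of Section 4, $f$ is a solution to (\ref{VP}) which vanishes for $|v|>P$, with $P\ge\max(P_0,1)$. Set
\[
f^\eps=\chi_\eps(x)\,(f*_x\varphi_\eps)+\eps\varphi_*(x,v).
\]
Here $\varphi_\eps$ is a mollifier supported in $|x|<\eps/2$. The smooth cut-off $\chi_\eps$ vanishes for $d\le\eps$, equals one for $d\ge2\eps$, and has gradient $O(1/\eps)$. The function $\varphi_*\ge0$ is smooth, non-zero and compactly supported in $\om\times\{|v|<P\}$. Then
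\begin{equation}\label{kin}
\pa_tf^\eps+v\cdot\nabla_xf^\eps={\rm div}_v\,g_1+g_2,\qquad|g_1|+|g_2|\lesssim d^{-1}{\bf1}_{|v|\le P}.
\end{equation}
Let $\phi^\eps=\phi[\rho^\eps]$ and $E^\eps=E[\rho^\eps]$. For each $t$, $E^\eps\to E$ in $L^2(\om)$. The field $E^\eps$ is smooth in $x$ up to the open sides, and locally Lipschitz in $t$. By (\ref{kin}) and Hardy's inequality, $\pa_t\rho^\eps$ is bounded in $W^{-1,4}$, so $|\pa_t\phi^\eps|\lesssim d^{1/2}$.

A {\em trajectory} is a solution to $\dot X=V$, $\dot V=E^\eps(\si,X)$, $(X,V)(s)=(x,v)$, with $|v|\le P$, which stays in $\om$ for $\si\in I=[s,t]$. The map $(x,v)\mapsto(X,V)(\si)$ is injective and preserves measure. We set $J(\si)=\pa X(\si)/\pa v$. Along a trajectory,
\begin{equation}\label{energy}
\Big|\frac d{d\si}\Big(\frac12|V|^2+\phi^\eps(\si,X)\Big)\Big|\lesssim d(X)^{1/2},
\end{equation}
so $|V|\le P'$ for some $P'\ge P$ independent of $\eps$.

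We shall fix a small $\delta$, then a small $T\le\delta/(2P')$, and take $I\subset[0,T]$. A trajectory thus moves by at most $\delta/2$. If $f_0\ne0$, weak continuity gives $\int_{\om_0}\rho^\eps\gtrsim1$ on $[0,T]$ for a suitable $\om_0$, so the last assertion of Lemma~\ref{split} applies.

The Hessian of the regular part $\psi$ of $\phi^\eps$ need not be bounded uniformly in $\eps$, even locally. The next lemma replaces such a bound. For a reentrant corner, set
\[
\gamma=\frac{2-\alpha}{1+\alpha},\qquad\mbox{so that}\quad2-2\alpha<\gamma<1.
\]

\begin{lemma}\label{path}
Let $Y(\si)$ be a path in $\om$, within $2\delta$ of a reentrant corner, with $|\dot Y|\lesssim1$ and $|\ddot Y|\lesssim1/d(Y)$. Then
\[
-\nabla^2\psi(\si,Y(\si))=\dot K+R,\qquad|K|\lesssim1,\qquad|R|\lesssim d(Y)^{-\gamma}.
\]
\end{lemma}

\Proof Since $\Delta\psi=-\rho^\eps$ is bounded, it suffices to treat the complex derivative $\pa_z^2\psi$. Put $l=d(Y)/2$, $\zeta=Y-y\in\mathbb C$ and $\vartheta=1-\chi(2|\zeta|/l)$. Apply the Cauchy--Pompeiu formula to $\vartheta\,\pa_z^2\psi$ and integrate by parts:
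\[
\pa_z^2\psi(Y)=\frac1{4\pi}\,{\rm p.v.}\!\int\frac{\vartheta\rho^\eps}{\zeta^2}\,dy+O\Big(1+l^{-2}\int_{|\zeta|<l}|\nabla^2\psi|\,dy\Big).
\]
By Lemma~\ref{split} and H\"older's inequality, the remainder is $O(l^{2\alpha-2-2/p})$. This is $O(l^{-\gamma})$ for a large fixed $p$.

Now let $W=\dot Y-v\in\mathbb C$, $D=\pa_\si+v\cdot\nabla_y$, and
\[
Q=\frac{\vartheta\,\overline W}{\zeta\,(|W|^2+|\zeta|)}.
\]
From $D\zeta=W$, $DW=\ddot Y$ and $|D\vartheta|\lesssim1/l$, we get for $\zeta\ne0$
\[
\Big|DQ+\frac\vartheta{\zeta^2}\Big|+\frac{|Q|+|\nabla_vQ|}l\lesssim\frac1{l\,|\zeta|\,(|W|^2+|\zeta|)}.
\]
The integral of the right-hand side over $|\zeta|<l$, $|v|\le P$ is $O(|\log l|)$. Test (\ref{kin}) with $\chi(|\zeta|/l')Q$ and let $l'\to0$. The derivative of this extra cut-off contributes $O(1)$, because $|WQ|\le1/|\zeta|$. We obtain
\[
\frac d{d\si}\int Qf^\eps\,dy\,dv=-{\rm p.v.}\!\int\frac{\vartheta\rho^\eps}{\zeta^2}\,dy+O(|\log l|).
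\]
The integral on the left is bounded, since $|Q|\le|\zeta|^{-1}|W|^{-1}$. \Done

\section{Trajectories near a reentrant corner}

In this Section $f_0\ne0$, and all trajectories start within $\delta$ of a given reentrant corner. We omit the index $\eps$ and write $r=|X|$. The constants do not depend on $\delta$ or $T$.

Let $\theta_*=(\pi-\Theta)/2$. Let $\Sigma$ be the convex sector $\theta_*\le\theta<\Theta$, and $\Sigma'$ its mirror image. In the half-plane $\Theta-\pi<\theta<\Theta$, which contains $\Sigma$, let $w=r\sin(\Theta-\theta)$ be the height above the boundary line. Since $E=-c\nabla S+O(r^{2\alpha-1})$ with $c\approx1$, we have for $r<2\delta$
\begin{eqnarray}
&&|E|\approx-E\cdot e\approx r^{\alpha-1},\qquad0\le\phi\lesssim r^\alpha,\label{Fa}\\
&&x\wedge E=-\pa_\theta\phi\gtrsim r^\alpha\quad\mbox{in }\Sigma,\label{Fb}\\
&&-E\cdot\nabla w=(1+O(\delta^\alpha))\,c\,\pa_wS\gtrsim r^{\alpha-1}\quad\mbox{in the half-plane}.\label{Fc}
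\end{eqnarray}
For (\ref{Fc}), note that $\pa_wS=\alpha r^{\alpha-1}\cos((1-\alpha)(\Theta-\theta))$ and $(1-\alpha)\pi<\pi/2$. The mirror statements hold too.

\subsection{Shape of a trajectory}

To a trajectory we attach the speed $u=\max_I(|V|+r^{\alpha/2})\lesssim1$ and the time $\tau=u^{2/\alpha-1}$. Note that $r\le u\tau$ and $(u\tau)^\alpha=u^2$.

\begin{lemma}\label{speed}
One has $|I|\lesssim\tau$. There is $\kappa>0$ such that, if $r(\si_0)\le\kappa u\tau$, then $|V(\si_0)|\approx u$ and
\[
|V(\si)-V(\si_0)|\le Cu\,(|\si-\si_0|/\tau)^\alpha\le\tfrac12|V(\si_0)|\qquad\mbox{for }|\si-\si_0|\le\kappa\tau.
\]
\end{lemma}

\Proof Let $\bar v=\max|V|$ and $\bar r=\max r$. Integrating (\ref{Fa}) gives $|I|\bar r^{\alpha-1}\lesssim\bar v$, whence $|I|\lesssim\tau$. Set $u_0=|V(\si_0)|+r(\si_0)^{\alpha/2}$. From $\bar r\le r(\si_0)+\bar v|I|\le r(\si_0)+C\bar v^2\bar r^{1-\alpha}$ we get $\bar r^{\alpha/2}\lesssim u_0+\bar v$. By (\ref{energy}),
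\[
\bar v^2\lesssim u_0^2+|I|\bar r^{1/2}\lesssim u_0^2+\delta^{3(1-\alpha)/2}\,\bar v\,(u_0+\bar v).
\]
For small $\delta$ this yields $u\lesssim u_0$. Hence $|V(\si_0)|\approx u$ if $\kappa$ is small.

As long as $|V-V(\si_0)|\le|V(\si_0)|/2$, the component of $X$ along $V(\si_0)$ grows at a rate $\gtrsim u$. Therefore $\int r^{\alpha-1}\lesssim u^{\alpha-1}|\si-\si_0|^\alpha=u(|\si-\si_0|/\tau)^\alpha$. We conclude by (\ref{Fa}) and continuity. \Done

Let $M$ be a large constant. A trajectory has a {\em pass} at time $t_0$, of {\em depth} $b=r(t_0)$, if $t_0$ minimizes $r$ on a subinterval of $I$ at both ends of which $r\ge Mb$.

\begin{lemma}\label{shape}
If $M$ is large enough, the following holds.

(i) If there is no pass, then $r(\si)\gtrsim u\,d_I(\si)$, where $d_I(\si)={\rm dist}(\si,\pa I)$.

(ii) If there is a pass, then $t_0$ is the only minimum point of $r$ on $I$, and
\begin{equation}\label{Vshape}
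r(\si)\approx b+u|\si-t_0|\qquad\mbox{on }I.
\end{equation}
Moreover, there are $t_\pm\in I$ with $\pm(t_\pm-t_0)\approx b/u$, such that $X$ stays in one of the sectors $\Sigma,\Sigma'$ for $\si\le t_-$, and in the other for $\si\ge t_+$.
\end{lemma}

\Proof (ii) Since $b\le u\tau/M$, Lemma~\ref{speed} applies at $t_0$. Also $V_0=V(t_0)$ is orthogonal to $X(t_0)$. Fix $M_1$ with $2\arctan M_1>\pi-\theta_*/2$, and put $t_\pm=t_0\pm M_1b/|V_0|$. For large $M$ we have $|t_\pm-t_0|\le\kappa\tau/2$. Between these times $r\le(1+2M_1)b<Mb$, so they belong to $I$.

Rescale lengths by $b$ and speeds by $|V_0|$. The arc $X([t_-,t_+])$ is then within $O(M^{-\alpha})$ of a straight segment, in $C^1$. On this arc, $A=X\wedge V=r^2\dot\theta$ thus has one sign, say $A>0$, and $\theta$ increases by at least $\pi-\theta_*$. As $|\theta|<\Theta=\pi-2\theta_*$, we get $X(t_+)\in\Sigma$ and $X(t_-)\in\Sigma'$. By (\ref{Fb}), $A$ increases while $X\in\Sigma$, and $\theta$ increases while $A>0$. Hence $X\in\Sigma$ for all $\si\ge t_+$. The past is treated symmetrically.

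The upper bound in (\ref{Vshape}) is clear. For $|\si-t_0|\le\kappa\tau$, the lower bound follows from $r\ge|V_0||\si-t_0|/2$ and $r\ge b-u|\si-t_0|$. For $\si\ge t_0+\kappa\tau$, (\ref{Fb}) gives
\[
u\,r(\si)\ge A(\si)\gtrsim\int_{t_0+\kappa\tau/2}^{t_0+\kappa\tau}r^\alpha\gtrsim u^2\tau,
\]
which suffices since $|I|\lesssim\tau$. Earlier times are again symmetric.

These constants do not depend on $M$. By (\ref{Vshape}), $r(\si)\le b$ forces $|\si-t_0|\lesssim b/u$. In that range $\frac12(r^2)''=|V|^2+X\cdot E\ge u^2/C-Cu^2M^{-\alpha}>0$, so the minimum point is unique.

(i) Suppose $r(\si_0)\le\kappa'u\,d_I(\si_0)$ with $\kappa'$ small. Put $L=\min(d_I(\si_0),\kappa\tau)\approx d_I(\si_0)$. Lemma~\ref{speed} gives $r(\si_0\pm L)\ge|V(\si_0)|L/2-r(\si_0)\ge Mr(\si_0)$. So there is a pass. \Done

\subsection{Dependence on the initial velocity}

For an integrable $q\ge0$, let $y(\cdot,s')$ solve $\ddot y=qy$, with $y=0$ and $\dot y=1$ at $s'$. Then
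\begin{equation}\label{jac}
y(t',s')\le(t'-s')\exp\int_{s'}^{t'}Gq\,d\si,\qquad G(\si)=\frac{(\si-s')(t'-\si)}{t'-s'}.
\end{equation}
Indeed, the $n$-th term of the Volterra series is the integral of $(\si_1-s')(\si_2-\si_1)\cdots(t'-\si_n)\prod q(\si_i)$ over $\si_1<\dots<\si_n$. Since $\si_{i+1}-\si_i\le(\si_{i+1}-s')(t'-\si_i)/(t'-s')$, this term is at most $(t'-s')(\int Gq)^n/n!$.

\begin{lemma}\label{jacobi}
If there is no pass, then $|J|\lesssim1$ on $I$. If there is a pass, then
\[
|J(t_0)|\lesssim|x|^{1/2},\qquad|J(t)|\lesssim1+b^{\alpha-1}|x|^{1/2}.
\]
\end{lemma}

\Proof By Lemma~\ref{path}, $\ddot J=(\dot K+H)J$ with $|H|\lesssim r^{\alpha-2}+d^{-\gamma}$. The matrix $J_1=\dot J-KJ$ solves $\dot J_1=(H-K^2)J-KJ_1$. Two applications of Gronwall's lemma give
\[
|J(\si)|\le C(\si-s)+\int_s^\si(\si-\si')\,q\,|J|\,d\si',\qquad q=C(r^{\alpha-2}+d^{-\gamma}).
\]
Hence $|J(\si)|\lesssim y(\si,s)$.

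We claim that
\begin{equation}\label{height}
d(X)\gtrsim r^{\alpha-1}\min(r/u,d_I)^2.
\end{equation}
This is clear if $d\ge\kappa'r$, because $r^\alpha\le u^2$. Otherwise $X$ is close to a side, and $d=w$, say. During the time $\min(\kappa'r/u,d_I)$ before and after, $w$ stays positive and $-\ddot w\gtrsim r^{\alpha-1}$ by (\ref{Fc}). This proves (\ref{height}).

By the choice of $\gamma$, it follows that $q\lesssim r^{\alpha-2}+d_I^{-2\gamma}$. If there is a pass, then $t-\si\ge t_+-\si\gtrsim r/u$ for $\si\le t_0$. In the last bound we may then replace $d_I$ by $\si-s$ for $\si\le t_0$, and likewise by $t-\si$ for $\si\ge t_0$.

Let $[s',t']\subset I$ have no pass time in its interior. By Lemma~\ref{shape}, $r\gtrsim uG$ there. Also $d_I\ge G$. Therefore
\[
\int_{s'}^{t'}Gq\lesssim u^{\alpha-2}\tau^\alpha+\int_{s'}^{t'}G^{1-2\gamma}\lesssim1,\qquad\mbox{so}\quad y(t',s')\lesssim t'-s'.
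\]
This settles the case without a pass. With a pass, it bounds $J(t_0)$, since $t_0-s\lesssim|x|/u\le|x|^{1/2}$. Next, Duhamel's formula gives
\begin{eqnarray*}
y(t,s)&=&y(t,t_0)\Big(1+\int_s^{t_0}q(\si)y(\si,s)\,d\si\Big)+y(t_0,s)\Big(1+\int_{t_0}^ty(t,\si)q(\si)\,d\si\Big)\\
&\lesssim&(t-s)+(t-t_0)(t_0-s)\int_Ir^{\alpha-2}\,d\si.
\end{eqnarray*}
By (\ref{Vshape}), the last integral is $O(b^{\alpha-1}/u)$. Finally $(t-t_0)/u\lesssim u^{2/\alpha-2}\lesssim1$. \Done

\subsection{Absence of focusing}

For slow particles, the singular force is not a small perturbation of free flight, however small $T$ is. The next lemma therefore rests on an inequality with an explicit constant.

\begin{lemma}\label{focus}
Let $X_1,X_2$ be arcs of trajectories in $\Sigma$, defined on an interval with ends $\si_0,\si_1$ and length $L\lesssim U^{2/\alpha-1}$. Assume that $X_1(\si_0)=X_2(\si_0)$ and $|X_i|\approx\beta+U|\si-\si_1|$, with $\beta,U>0$. If $T$ is small, then
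\[
L\,|V_1(\si_0)-V_2(\si_0)|\lesssim|X_1(\si_1)-X_2(\si_1)|.
\]
\end{lemma}

\Proof The argument is symmetric in time, so we take $\si_0=0$, $\si_1=L$. The opening of $\Sigma$ is less than $\pi$. Each path $Y=\lambda X_1+(1-\lambda)X_2$, $0\le\lambda\le1$, thus lies in $\Sigma$, satisfies $|Y|\approx|X_i|$, and is admissible in Lemma~\ref{path}. By (\ref{Fc}), $w_i=w(X_i)\gtrsim\si(L-\si)$, and $d(Y)\ge w(Y)\ge\min w_i$. After averaging in $\lambda$, we find that $\xi=X_1-X_2$ solves $\ddot\xi=(H+\dot K+R)\xi$, where
\[
H=-c\int_0^1\nabla^2S(Y)\,d\lambda,\quad|H|\lesssim L^{-\alpha}(L-\si)^{\alpha-2},\quad|K|\lesssim1,\quad\int_0^L|R|\lesssim L^{1-2\gamma}.
\]

Use the coordinate $z=re^{i(\Theta-\theta)}$, so that $w={\rm Im}\,z$ and $S={\rm Im}\,z^\alpha$. In the upper half-plane, write $F=\alpha z^{\alpha-1}=a-ia'$. Then $a=\pa_wS$, and $F$ takes its values in the convex sector $-(1-\alpha)\pi<\arg F<0$, of opening less than $\pi/2$. So $-F^2$ maps the upper half-plane into itself. The Schwarz--Pick lemma gives, at the points $z_1,z_2$,
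\[
|F_1-F_2|^2\,|F_1+F_2|^2\le4a_1a_1'a_2a_2'\,\frac{|z_1-z_2|^2}{w_1w_2}.
\]
Moreover $4a_1'a_2'\le(a_1'+a_2')^2\le\kappa_0^2|F_1+F_2|^2$, with $\kappa_0=\sin((1-\alpha)\pi)<1$. As $H$ is symmetric and trace-free, its operator norm is $c|F_1-F_2|/|z_1-z_2|$, or the limit of this quotient if $z_1=z_2$. By (\ref{Fc}), for small $\delta$,
\[
|H|\le\kappa_0\,c\Big(\frac{a_1a_2}{w_1w_2}\Big)^{1/2}\le\frac{\kappa_1}2\Big(\frac{-\ddot w_1}{w_1}+\frac{-\ddot w_2}{w_2}\Big),\qquad\kappa_1=\frac{1+\kappa_0}2<1.
\]
For $\zeta\in H^1_0(0,L)^2$, one has $\int(|\dot\zeta|^2+|\zeta|^2\ddot w_i/w_i)=\int w_i^2|(\zeta/w_i)'|^2\ge0$. Hence, with $\|\cdot\|$ the norm of $L^2(0,L)$,
\begin{equation}\label{hardy}
\int_0^L|H||\zeta|^2\le\kappa_1\|\dot\zeta\|^2.
\end{equation}

Write $\xi=(\si/L)\xi(L)+\zeta$ and test the equation with $\zeta$, integrating the term $\dot K$ by parts. Use (\ref{hardy}), $|\xi|\le L^{1/2}\|\dot\xi\|$ and $|\zeta|\le(L-\si)^{1/2}\|\dot\zeta\|$. This gives
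\[
(1-\kappa_1)\|\dot\zeta\|\lesssim|\xi(L)|\,L^{-\alpha}\int_0^L(L-\si)^{\alpha-3/2}d\si+(L+L^{2-2\gamma})\|\dot\xi\|.
\]
The integral converges because $\alpha>1/2$. For small $T$ we get $\|\dot\xi\|\lesssim L^{-1/2}|\xi(L)|$, so $\max|\xi|\lesssim|\xi(L)|$. Finally
\[
L\dot\xi(0)=\xi(L)-\int_0^L(L-\si)(H+\dot K+R)\xi\,d\si,
\]
and each term is $O(|\xi(L)|)$, after one more integration by parts for $\dot K$. \Done

For fixed $s<t$, let ${\cal P}_\beta$ be the set of $(x,v)$ whose trajectory has a pass of depth in $[\beta,2\beta]$.

\begin{lemma}\label{shadow}
For all $F\in L^2(\om)$,
\[
\int_{{\cal P}_\beta}\Big(|x|\,|F(x)|^2+|X(t)|\,|F(X(t))|^2\Big)dx\,dv\lesssim\beta\,\|F\|_2^2.
\]
\end{lemma}

\Proof Fix $x$. For the first term, we must show that the section $\{v:(x,v)\in{\cal P}_\beta\}$ has area $O(\beta/|x|)$. This is trivial unless $|x|/\beta$ is large.

Consider the trajectories with $U\le u<2U$. By Lemma~\ref{shape}, $t_--s\approx|x|/U$. Sort them into $O(|x|/\beta)$ groups, each defined by a condition $\si_1\le t_-<\si_1+\beta/U$. Two members of a group satisfy the assumptions of Lemma~\ref{focus} on $[s,\si_1]$, in the sector which contains $x$. At time $\si_1$ both are within $O(\beta)$ of the corner. Their initial velocities thus differ by $O(\beta U/|x|)$. The total area is $O(U^2\beta/|x|)$, and we sum over dyadic $U\lesssim1$.

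For the second term, take $(X(t),V(t))$ as variables and argue backwards, with $t_+$ in place of $t_-$. \Done

\section{Stability with respect to the Poisson solver}

We first treat the remaining trajectories. Let ${\cal F}$ be the set of their initial states: $x$ is farther than $\delta$ from the reentrant corners, and from all corners if $f_0=0$. The constants may now depend on $\delta$.

\begin{lemma}\label{far}
There is $c_0>0$ such that, for all large $\Lambda$,
\[
|J(t)|\lesssim e^{\Lambda(t-s)}(1+{\cal R})\quad\mbox{on }{\cal F},\qquad\|{\cal R}\|_{L^4({\cal F})}\lesssim e^{-c_0\Lambda^2}.
\]
\end{lemma}

\Proof Set $B=|\nabla^2\psi|$ within $2\delta$ of a convex corner, $B=0$ within $\delta/2$ of a reentrant corner, and $B=|\nabla^2\phi^\eps|$ elsewhere. Summing Lemma~\ref{split} over dyadic annuli gives $\|B\|_p\lesssim p$. Thus $\int_\om e^{aB}\lesssim1$ for some $a>0$. Along the trajectory, $|\nabla E^\eps|\le q+B$. Here $q=Cr^{\alpha-2}$ if $x$ is within $\delta$ of a corner with $1<\alpha<2$, and $q=C$ otherwise.

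In both cases $\int_{s'}^{t'}Gq\lesssim1$. To see this in the first case, note that $X\cdot e\approx r$ and $-\ddot X\cdot e\gtrsim r^{\alpha-1}$, by (\ref{S}) and Lemma~\ref{split}. Let $L=t'-s'$ and $\bar r=\max_{[s',t']}r$. Concavity gives $r\gtrsim\bar rG/L$. Then $-\ddot X\cdot e\gtrsim\bar r^{\alpha-1}$ on the middle third, so $\bar r\gtrsim\bar r^{\alpha-1}L^2$. Hence $\int Gr^{\alpha-2}\lesssim\bar r^{\alpha-2}L^2\lesssim1$.

By (\ref{jac}) and Duhamel's formula,
\[
|J(\si)|\le C+C\int_s^\si(\si-\si')B|J|\,d\si'.
\]
Let $B_1=B{\bf1}_{B>\lambda}$ with $\lambda=\Lambda^2/(2C)$, and $Y(\si)=\max_{s\le\si'\le\si}e^{-\Lambda(\si'-s)}|J(\si')|$. Then $Y\le C+Y/2+C\Lambda^{-1}\int B_1Y$. Gronwall's lemma gives the claim with ${\cal R}=\exp(2C\Lambda^{-1}\int_IB_1)-1$. Indeed, since $|I|\le1$, Jensen's inequality yields
\[
{\cal R}^4\le\int_I\big(e^{2CB_1/\Lambda}-1\big)^4d\si\le e^{-a\lambda/2}\int_Ie^{aB(\si,X)}d\si
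\]
for large $\Lambda$, and the flow preserves measure. \Done

Stability will be proved by duality. Fix $t\le T$, $\Psi\in C_c^\infty(\om)$ and a small $\beta>0$. For $s\le t$, $x\in\bar\om$ and $|v|\le P$, follow the characteristic of $E^\eps$ issued from $(s,x,v)$. If it meets $\Gamma_+$ during $[s,t]$, set ${\cal U}(s,x,v)=0$. Otherwise set
\[
{\cal U}(s,x,v)=\chi(\hat r(x)/\beta)\,\chi(b/\beta)\,\Psi(X(t)).
\]
Here $\hat r$ is the distance to the set of corners, and $b$ is the distance from $X([s,t])$ to the set of reentrant corners.

\begin{lemma}\label{test}
The function ${\cal U}$ is Lipschitz and vanishes near $\Gamma_+$. It equals $\Psi$ at $s=t$. Moreover, $(\pa_s+v\cdot\nabla_x+E^\eps\cdot\nabla_v){\cal U}\to0$ in $L^1$ as $\beta\to0$.
\end{lemma}

\Proof Near a characteristic which does not meet $\Gamma_+$, ${\cal U}$ is Lipschitz by smooth dependence; an entry through $\Gamma_-$ is transversal. We show that ${\cal U}=0$ near any other characteristic. There are three cases.

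If it reaches a reentrant corner, its neighbours are absorbed or have $b<\beta$.

Suppose it reaches an open side, with $V\cdot n\ge0$. By Hopf's lemma, $E^\eps\cdot n$ has a positive lower bound near that point, since $\rho^\eps\ge\eps\int\varphi_*\,dv$. The neighbours thus stay outside ${\rm supp}\,\Psi$ from then on, until they are absorbed.

Suppose it reaches a convex corner. Nearby, $\phi^\eps$ is harmonic and positive. Its leading term is a positive multiple of $S$, uniformly in time. By (\ref{S}), $E^\eps\cdot e\le0$ in a small triangle $\{x\cdot e<\beta'\}$ disjoint from ${\rm supp}\,\Psi$. At some time, the characteristic is in this triangle with $V\cdot e<0$. So are its surviving neighbours, and they stay there until they are absorbed.

Thus ${\cal U}$ is locally Lipschitz on a compact set. Finally, ${\cal U}$ is constant along characteristics where $\hat r>2\beta$. Elsewhere, on a set of measure $O(\beta^2)$, its derivative along them is $O(\|\Psi\|_\infty/\beta)$. \Done

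\begin{lemma}\label{key}
Let $\|F\|_4\lesssim1$. If $f_0=0$, assume that $F=0$ within $\delta$ of the corners. Then, for large $\Lambda$,
\[
\int_{|v|\le P}|F(x)|\,|\nabla_v{\cal U}(s,x,v)|\,dx\,dv\lesssim e^{\Lambda(t-s)}\big(\|F\|_2+e^{-c_0\Lambda^2}\big)\|\nabla\Psi\|_2+\beta^{1/2}\|\Psi\|_\infty.
\]
\end{lemma}

\Proof Let $t_0$ be a time at which the minimum $b$ is attained. Where $b$ is differentiable, $|\nabla_vb|\le|J(t_0)|$. So, almost everywhere on the surviving states,
\[
|\nabla_v{\cal U}|\lesssim|J(t)|\,|\nabla\Psi(X(t))|+\beta^{-1}{\bf1}_{\beta\le b\le2\beta}\,|J(t_0)|\,|\Psi(X(t))|.
\]
The $L^2(dx\,dv)$ norm of $\nabla\Psi(X(t))$ is $O(\|\nabla\Psi\|_2)$. On ${\cal F}$ only the first term is present, and Lemma~\ref{far} and H\"older's inequality bound it.

Near a reentrant corner we use Lemmas~\ref{jacobi} and~\ref{shadow}. Sorting the passes by dyadic depth, we find that the first term contributes at most a constant times
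\[
\Big(1+\sum_{i\ge0}(2^{-i})^{\alpha-1}(2^{-i})^{1/2}\Big)\|F\|_2\|\nabla\Psi\|_2.
\]
The series converges since $\alpha>1/2$. On ${\cal P}_\beta$, the second term contributes at most a constant times
\[
\beta^{-1}\int_{{\cal P}_\beta}|x|^{1/2}|F(x)|\,|\Psi(X(t))|\,dx\,dv\lesssim\|F\|_2\,\|r^{-1/2}\Psi\|_2\lesssim\|F\|_2\|\nabla\Psi\|_2,
\]
by Hardy's inequality. There remain the trajectories without a pass, with $b\le2\beta$ and $X(t)\in{\rm supp}\,\Psi$. For small $\beta$ they must start in $|x|<2M\beta$. They contribute $O(\beta^{-1}\beta^{3/2}\|F\|_4\|\Psi\|_\infty)$. \Done

\begin{theorem}\label{stab}
Let $f$ be a solution to (\ref{VP}), with field $E$. Let $\tilde f$ solve the Vlasov equation with the same data and a field $\tilde E$. Assume that $\tilde f\lesssim1$, that $f=\tilde f=0$ for $|v|>P$, and that
\[
\|\tilde E(t)\|_4\lesssim1,\qquad\|\tilde E(t)-E[\tilde\rho(t)]\|_2\le\eta,\qquad0<\eta\le1/2.
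\]
There are $T,C>0$, depending on $\tilde f$ only through these bounds and independent of $\eta$, such that
\[
\|E(t)-\tilde E(t)\|_2\le C\,\eta\,e^{C\sqrt{|\log\eta|}}\qquad\mbox{for }t\le T.
\]
\end{theorem}

\Proof Test both equations with ${\cal U}$ on $[0,t]$ and subtract. By Lemma~\ref{test},
\[
\int_\om(\tilde\rho-\rho)(t)\Psi\,dx=\int_0^t\!\!\int\big[\tilde f(\tilde E-E^\eps)-f(E-E^\eps)\big]\cdot\nabla_v{\cal U}\,dx\,dv\,ds+o(1)
\]
as $\beta\to0$. If $f_0=0$, then $f$ and $\tilde f$ vanish within $\delta$ of the corners up to time $T$. This follows from (\ref{weak}) with the test function $(T-t)_+(2\delta-Pt-\hat r)_+$, since $g=0$ for $\hat r<2\delta$. So Lemma~\ref{key} applies in all cases.

Let $\beta\to0$, then $\eps\to0$, and take the supremum over $\|\nabla\Psi\|_2\le1$. The left-hand side becomes $\|E[\tilde\rho]-E\|_2$. Hence $Y(t)=e^{-\Lambda t}\|(\tilde E-E)(t)\|_2$ satisfies
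\[
Y(t)\lesssim\eta+e^{-c_0\Lambda^2}+\int_0^tY(s)\,ds.
\]
Apply Gronwall's lemma, with $\Lambda$ a large multiple of $\sqrt{|\log\eta|}$. \Done

\section{Global existence and uniqueness}

We construct the solution by a time discretization, which will also serve for the particle method. Let $t_n=nk$, and let $E^n\in L^2(\om)^2$, $1\le n\le T_0/k$, be Borel fields. A particle starts from each $z\in Z$. It flies freely, and at each later time $t_n$ its velocity is increased by $kE^n(X)$. It is removed when it reaches the wall, or when its speed exceeds a cut-off $P$.

Let $\bar f(t)$ be the image of $\fin\,dz$ under this motion, and $\bar\rho^n$ its spatial density just before the kick at $t_n$. Flights and kicks are injective and preserve measure, so $0\le\bar f\le\|\fin\|_\infty$. The total mass is at most $m=\int_Z\fin\,dz$.

A distribution with these two bounds and speeds at most $\bar v$ has a current $j=\int vf\,dv$ with $\|j\|_1\le m\bar v$ and $\|j\|_\infty\le\pi\|\fin\|_\infty\bar v^3$. By (\ref{divj}),
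\begin{equation}\label{C1}
\|\phi[{\rm div}\,j]\|_\infty+\|\nabla\phi[{\rm div}\,j]\|_2\le C_1\bar v^2,
\end{equation}
with $C_1$ independent of $P$. Let $\phi_0$ be the potential of $f_0$, and set
\[
P_*=(P_0^2+2\|\phi_0\|_\infty)^{1/2}e^{C_1T_0}.
\]

\begin{lemma}\label{limit}
Let $P>P_*$. Assume that $k\to0$ and $\max_n\|E^n-E[\bar\rho^n]\|_2\to0$. Then a subsequence of $\bar f$ converges weakly-$*$ to a solution $f$ to (\ref{VP}), which vanishes for $|v|>P_*$. The step functions with values $E^n$ converge to its field in $L^2(]0,T_0[\times\om)$.
\end{lemma}

\Proof For $\Psi\in C_c^1(\om)$, the sequence $n\mapsto\int\bar\rho^n\Psi$ has uniformly bounded variation, since each particle has speed at most $P$ and is removed at most once. By Helly's theorem, a subsequence of the step functions $\bar\rho^n$ converges weakly to some $\rho(t)$ for every $t$. As $L^2\subset H^{-1}$ is compact, the fields converge strongly to $E=E[\rho]$. We may also assume that $\bar f\rightharpoonup f$. The step functions $\bar f(t_n^-)$ have the same limit, so $\rho=\int f\,dv$.

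Follow a smooth test function along each particle, and expand its jumps by Taylor's formula. The remainders add up to $O(k\max\|E^n\|_2^2)$. In the limit we get (\ref{weak}), with a measure $\mu\ge0$ of mass at most $m$, carried by $\Gamma_+\cup\{|v|\ge P\}$. It remains to show that the cut-off is not reached.

Let $\bar v(t)\le P$ be the essential supremum of the speeds of $f$ up to time $t$. In $\om$ we have $\pa_t\rho+{\rm div}\,j\le0$. By the maximum principle and (\ref{C1}),
\[
\Phi(t,x)=\phi(t,x)-C_1\int_0^t\bar v^2,
\]
extended by $\phi_0$ for $t<0$, is non-increasing in $t$. Let $\Phi_\eps$ be its mean over $[t-\eps,t]$, and $a_0=P_0^2/2+\|\phi_0\|_\infty$. We test with
\[
(T_0-t)\big(|v|^2/2+\Phi_\eps-a_0\big)_+,
\]
cut off for large $v$. This function is continuous and in $W^{1,4}$, so it is admissible by mollification. It vanishes wherever $\fin\ne0$. Since $\mu\ge0$ and $\pa_t\Phi_\eps\le0$,
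\[
\int f\,\big(|v|^2/2+\Phi_\eps-a_0\big)_+\le T_0\int f\,|v|\,|E+\nabla\Phi_\eps|\longrightarrow0.
\]
As $\phi\ge0$, we deduce $\bar v(t)^2\le2a_0+2C_1\int_0^t\bar v^2$, so $\bar v\le P_*$. Then (\ref{weak}) shows that $\mu$ vanishes for $|v|>P_*$. It is therefore carried by $\Gamma_+$. \Done

\begin{theorem}\label{main}
Let $\om$ be any bounded Lipschitz polygon, let $T_0>0$ be arbitrary, and let the data satisfy (\ref{data}). Then (\ref{VP}) has exactly one solution on $[0,T_0[$, among the bounded non-negative functions with bounded velocities. It satisfies $f\le\|\fin\|_\infty$, and $f=0$ for $|v|>P_*$.
\end{theorem}

\Proof For existence, define $E^n=E[\bar\rho^n]$ recursively and apply Lemma~\ref{limit}. Given two solutions, let $t_*$ be the largest time up to which they coincide. If $t_*<T_0$, they agree at $t_*$ by weak continuity. Restart there, and apply Theorem~\ref{stab} with $\eta\to0$. The two fields agree on $[t_*,t_*+T]$.

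It remains to see that a field $E=E[\rho]$ determines the solution of the linear equation. Let $\hat f$ be the difference of two such solutions. Away from the corners, $E$ is log-Lipschitz and in $W^{1,p}$, and it extends by reflection across the sides. Its local flow is thus unique and preserves measure. By the commutator lemma of \cite{DL}, $\hat f$ is constant along almost every characteristic. Near $\Gamma_-$, its extension by zero is still a solution, so $\hat f=0$ along almost every characteristic issued from $Z$.

A characteristic carrying $\hat f\ne0$ has speed at most $P$. If it does not come from $Z$, it comes from a corner, or tangentially from a side. In the first case it spends a time $\gtrsim\beta$ in $\{\hat r<\beta,\ |v|\le P\}$, a set of measure $O(\beta^2)$. In the second, it spends a time $\beta$ in a set $\{d\lesssim\beta^2,\ |v|\le P\}$, again of measure $O(\beta^2)$. Letting $\beta\to0$ shows that these characteristics form a null set. Hence $\hat f=0$ on $[t_*,t_*+T]$, which contradicts the definition of $t_*$. \Done

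By uniqueness, the whole sequence converges in Lemma~\ref{limit}.

\section{Singular Complement Methods for the coupled problem}

Let $V_0^h$ be the continuous piecewise linear functions vanishing on $\pa\om$, on a quasi-uniform mesh of small size $h$. Let $\Pi_h$ be the nodal interpolant. For each reentrant corner, let $S_i$ be its singular function, multiplied by a fixed cut-off. Choose $\phi_i\in H^1_0(\om)$ with
\[
\phi_i-S_i\in H^2(\om),\qquad|\nabla\phi_i|+|\nabla^2\phi_i|\lesssim d^{-2}.
\]
One may take $S_i$ itself, or the normalized singular functions of the SCM, whose Laplacians are harmonic. Unlike \cite{CJKLZ}, we regard these functions as known exactly. Set $W^h=V_0^h\oplus{\rm span}\{\phi_i\}$, and let $R_h$ be the $H^1_0$-projection onto $W^h$. By \cite{Gr}, $\phi[\rho]$ is the sum of an $H^2$ function and a combination of the $\phi_i$, both controlled by $\|\rho\|_2$. So
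\begin{equation}\label{scm}
\|\nabla(\phi[\rho]-R_h\phi[\rho])\|_2\lesssim h\|\rho\|_2.
\end{equation}

\begin{lemma}\label{inv}
For $w=w_h+\sum a_i\phi_i\in W^h$, $\rho\in L^2(\om)$ and bounded $u\in H^1_0(\om)$,
\[
|a_i|\lesssim h^{-\alpha_i}\|\nabla w\|_2,\qquad\|w\|_\infty\lesssim|\log h|^{1/2}\|\nabla w\|_2,
\]
\[
\|\nabla R_h\phi[\rho]\|_4\lesssim\|\rho\|_2,\qquad\|R_hu\|_\infty\lesssim\|u\|_\infty+\|\nabla u\|_2.
\]
\end{lemma}

\Proof On a triangle at the $i$-th corner, the $L^2$ distance from $\nabla S_i$ to the constants is $\gtrsim h^{\alpha_i}$, by scaling. For the gradient of an $H^2$ function it is $O(h)$. Thus $\sum|a_i|h^{\alpha_i}\lesssim\|\nabla w\|_2+h\sum|a_i|$, which gives the first bound.

Write $w=\Pi_hw+\sum a_ie_i$, with $e_i=\phi_i-\Pi_h\phi_i$. The usual interpolation estimates give
\[
h^{-1}\|e_i\|_2+\|\nabla e_i\|_2+\|e_i\|_\infty+h^{1/2}\|\nabla e_i\|_4\lesssim h^{\alpha_i}.
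\]
The discrete Sobolev and inverse inequalities of $V_0^h$ then yield the second bound, and
\[
\|\nabla w\|_4\lesssim h^{-1/2}\|\nabla w\|_2,\qquad\|w\|_\infty\lesssim h^{-1}\|w\|_2+\|\nabla w\|_2.
\]
For the third bound, apply the first of these to $R_h\tilde\phi-\Pi_h\tilde\phi$, where $\tilde\phi$ is the $H^2$ part of $\phi[\rho]$. For the fourth, (\ref{scm}) and duality give $\|u-R_hu\|_2\lesssim h\|\nabla u\|_2$. Apply the second inequality to the difference between $R_hu$ and the Cl\'ement interpolant of $u$. \Done

\subsection{Order of convergence in space}

The semi-discrete problem is the Vlasov equation for $f_h$, with the data $\fin$ and the field $E_h=-\nabla R_h\phi[\rho_h]$.

\begin{theorem}\label{rate}
The semi-discrete problem has a solution on $[0,T_0[$ with $f_h\le\|\fin\|_\infty$. There are $T,C>0$, independent of $h$, such that every such solution satisfies
\[
\|E(t)-E_h(t)\|_2\le C\,h\,e^{C\sqrt{|\log h|}}\qquad\mbox{for }t\le T.
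\]
\end{theorem}

\Proof Fix $h$, and repeat the proof of Lemma~\ref{limit} with $E^n=-\nabla R_h\phi[\bar\rho^n]$. Only the bound on the speeds changes. In $\om$ we have $\pa_t\rho_h+{\rm div}\,j_h=-\mu'$, where $\mu'\ge0$ comes from the cut-off and has mass at most $m$. By (\ref{C1}) and Lemma~\ref{inv}, the increments in time of $\phi_h=R_h\phi[\rho_h]$ are bounded in $L^\infty(\om)$ by those of
\[
a(t)=C\int_0^t\bar v^2+C|\log h|\,\mu'([0,t]\times\om).
\]
So $\Phi=\phi_h-a$ is non-increasing, and $-C-2a\le\Phi\le C$. The same test function gives $\bar v^2\lesssim1+a$. By Gronwall's lemma, $\bar v^2\lesssim|\log h|$, whatever the cut-off. A large cut-off is therefore not reached, which proves existence.

For any solution $\mu'=0$, and the same argument gives $\bar v\lesssim1$, uniformly in $h$. By Lemma~\ref{inv} and (\ref{scm}), Theorem~\ref{stab} applies with $\eta=Ch$. \Done

\begin{remark}
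The singular complement is needed for this order. If $\rho(t)\ne0$, then $c>0$ in Lemma~\ref{split}. Every piecewise constant field is then at distance $\gtrsim h^\alpha$ from $E(t)$ in $L^2$, for each reentrant exponent $\alpha<1$.
\end{remark}

\subsection{The particle-in-cell method}

Assume $m>0$ and fix $P>P_*$. Draw $N$ independent points of $Z$ with law $\fin\,dz/m$, and start a particle $(X_i,V_i)$ from each.

\medskip
\underline{{\bf SCM--PIC Algorithm}, at time $t_n$}.

\smallskip
\underline{\bf Step 1}. {\em Find $\phi^n\in W^h$ such that}
\[
\int_\om\nabla\phi^n\cdot\nabla w\,dx=\frac mN\sum_{i\ {\rm present}}w(X_i(t_n))\qquad\forall w\in W^h.
\]

\underline{\bf Step 2}. Kick, move and remove the particles as in Section 5, with $E^n=-\nabla\phi^n$ (and $E^n=0$ on the mesh edges).

\medskip
Neither the charges nor the field are smoothed.

\begin{theorem}\label{pic}
Let $h,k\to0$ and $Nh^2k^2/\log^2(hk)\to\infty$. Then the step functions with values $E^n$ converge in probability to $E$ in $L^2(]0,T_0[\times\om)$. For every Lipschitz $\Psi$, in probability,
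\[
\frac{mk}N\sum_n\sum_{i\ {\rm present}}\Psi(t_n,X_i(t_n),V_i(t_n^-))\longrightarrow\int f\Psi\,dt\,dx\,dv.
\]
\end{theorem}

\Proof Let ${\cal A}$ be the set of sequences $a=(a^n)$ in $W^h$ with $\|\nabla a^n\|_2\le h^{-1}$. By Lemma~\ref{inv}, $(\phi^n)\in{\cal A}$. For $a\in{\cal A}$, move the particle issued from $z$ with the fields $-\nabla a^n$. For $w\in W^h$ with $\|\nabla w\|_2\le1$, let $F_{a,n,w}(z)$ equal $w(X(t_n))$ if the particle is present at $t_n$, and zero otherwise. These functions are $O(|\log h|^{1/2})$. We prove a law of large numbers which is uniform in $(a,n,w)$.

Put $\eps=(hk)^2$. Call $z$ {\em critical} for $a$ if one of the following occurs:
\begin{itemize}
\item a flight, prolonged through the wall if necessary up to the next $t_n$, ends within $2\eps$ of a mesh edge;
\item such a flight follows a kick and passes within $2\eps$ of a corner;
\item a kick produces a speed within $\eps$ of $P$.
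\end{itemize}
The phase space density is bounded, and the edges have total length $O(1/h)$. So the critical set has probability $O(\eps/(hk))=O(hk)$.

At distance at least $\eps$ from the edges, Lemma~\ref{inv} gives $|\nabla w|+|\nabla^2w|\lesssim\eps^{-3}\|\nabla w\|_2$ on $W^h$. Let $z$ be non-critical for $a$, and let $\max_n\|\nabla(a^n-\tilde a^n)\|_2\le\eps^{C/k}$ with $C$ large. Each step amplifies the gap between the two particles by at most $\eps^{-5}$. By induction, they stay within $\eps^5$ of each other and are present at the same times $t_n$. If also $\|\nabla(w-\tilde w)\|_2\le\eps$, we get on all of $Z$
\[
|F_{a,n,w}-F_{\tilde a,n,\tilde w}|\lesssim|\log h|^{1/2}\big(\eps+{\bf1}_{\{{\rm critical\ for\ }a\}}\big).
\]
As $\dim W^h\lesssim h^{-2}$, the triples $(a,n,w)$ have a net of this fineness with at most $\exp(Ch^{-2}k^{-2}|\log\eps|)$ elements. Apply Hoeffding's inequality to the functions $F_{a,n,w}$ and $|\log h|^{1/2}{\bf1}_{\rm critical}$ of the net. For each of them, the sample mean deviates from the expectation by more than a fixed $\eta$ with probability at most $2\exp(-N\eta^2/(C|\log h|))$. By the assumption on $N$, the union bound tends to zero. The uniform law follows.

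We use it with $a=(\phi^n)$. If $\bar\rho^n$ is the density of Section 5 for these fields, it states that
\[
\max_n\|\nabla(\phi^n-R_h\phi[\bar\rho^n])\|_2\to0\quad\mbox{in probability}.
\]
By (\ref{scm}), every subsequence has a further subsequence along which the hypothesis of Lemma~\ref{limit} holds almost surely. Theorem~\ref{main} identifies the limit, which proves the first assertion. The same uniform law holds for the functions $\Psi(t_n,X(t_n),V(t_n^-))$. With $\bar f\rightharpoonup f$, it gives the second. \Done

\section{Conclusion}

Reentrant corners make the electric field unbounded, but they leave the plane Vlasov--Poisson problem globally well-posed. No smallness or smoothness of the data is required. The splitting on which the SCM is built plays two roles. The positivity of its singular coefficient controls the trajectories, and its discrete version restores an almost optimal order for the nonlinear problem.

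The results have the following limits. The order $h^{1-o(1)}$ is proved on an initial time interval, for the semi-discrete problem; the convergence of the particle method is global, but without a rate. The lower bound on the singular coefficient uses a single species and a grounded wall. Lemma~\ref{path} is specific to two dimensions. Several species, applied voltages, three-dimensional data in a prism and the Vlasov--Maxwell system are not covered.

\end{document}
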